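\documentclass[a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\A{\mathbb A}
\def\C{\mathbb C}
\def\G{\mathbb G}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\cO{\mathcal O}
\def\Qb{\overline{\mathbb Q}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Shaf}{Shaf}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\PGL}{PGL}

\title[The Shafarevich conjecture for Gushel--Mukai varieties]{The Shafarevich conjecture for Gushel--Mukai varieties and Mukai varieties of higher genus}
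\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide the Shafarevich conjecture for Mukai varieties of dimension at least $4$ and genus $6$, $8$, $9$ or $10$.
It holds for the six families without moduli, and it fails, already over $\Q$, for the other seven.
In particular, it fails for Gushel--Mukai fourfolds, in contrast with cubic fourfolds.
We also show that Gushel--Mukai varieties with good reduction outside a given finite set of places lie in finitely many fibers of the period map, and therefore in finitely many geometric birational classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $S$ a finite set of finite places of $K$.
The Shafarevich conjecture for a class of varieties predicts that only finitely many of its members over $K$ have good reduction outside $S$.
Faltings (\cite{Fal83}) proved it for curves of genus at least $2$ and for polarized abelian varieties.
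Among Fano varieties, it is known for del Pezzo surfaces (\cite{Sch85}), cubic fourfolds (\cite{And96}), flag varieties (\cite{JL15}), complete intersections of Hodge level at most $1$ (\cite{JL17}), and many Fano threefolds (\cite{JL18}, \cite{Lic22}).

It does not hold for all Fano varieties.
Javanpeykar and Loughran found counter-examples among threefolds of higher Picard rank (\cite{JL18}).
In Picard rank $1$, Ito, Kanemitsu, Takamatsu and Tanaka proved it for Mukai varieties of genus $7$ in dimensions $3$, $9$ and $10$, and disproved it in dimension $6$ (\cite{IKTT24}).
They also settled it for threefolds of genus $12$ with positive-dimensional automorphism group (\cite{IKTT26}).

A complex \emph{Mukai $n$-fold of genus $g$} is a smooth Fano $n$-fold whose Picard group is generated by a class $H$ with $-K_X=(n-2)H$ and $H^n=2g-2$.
For $n\geq 4$ we have $2\leq g\leq 10$, and those with $g\leq 5$ are weighted complete intersections (\cite{Muk89}, \cite{Mel99}).
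This paper treats the genera $6$, $8$, $9$ and $10$, where $n$ is at most $6$, $8$, $6$ and $5$ respectively.
Mukai varieties of genus $6$ are called \emph{Gushel--Mukai varieties}.
In even dimension they have a Hodge structure of K3 type, as cubic fourfolds do, so it is natural to ask whether Andr\'e's finiteness theorem extends to them.
We obtain the following answers.
\begin{itemize}
\item (Shafarevich conjecture) \ Among the thirteen families in question, the conjecture holds exactly for those without moduli (Theorem \ref{thm:main}).
\item (Period partners) \ Every Gushel--Mukai variety of dimension $5$ or $6$, and a general one of dimension $4$, gives rise to a counter-example (Theorem \ref{thm:partners}).
\item (Finiteness of periods) \ For Gushel--Mukai varieties, finiteness does hold for Hodge structures and for geometric birational classes (Theorem \ref{thm:periods}).
\end{itemize}

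\subsection{The Shafarevich conjecture in genus $6$, $8$, $9$ and $10$}

We write $\Shaf_{g,n}(K,S)$ for the set of $K$-isomorphism classes of Mukai $n$-folds of genus $g$ over $K$ with good reduction outside $S$.
Here the special fiber is required to be a Mukai variety of the same kind; see Definition \ref{defn:good}.

\begin{thm}[Shafarevich conjecture; see Theorems \ref{thm:GMQ}, \ref{thm:rigid} and \ref{thm:nonrigid}]
\label{thm:main}
\hfill
\begin{enumerate}
\item If $(g,n)$ is one of
\[
(8,6),\ (8,7),\ (8,8),\ (9,5),\ (9,6),\ (10,5),
\]
then $\Shaf_{g,n}(K,S)$ is finite for all $K$ and $S$.
\item If $(g,n)$ is one of
\[
(6,4),\ (6,5),\ (6,6),\ (8,4),\ (8,5),\ (9,4),\ (10,4),
\]
then, for a suitable finite set $S$ of primes, $\Shaf_{g,n}(\Q,S)$ contains infinitely many varieties that are pairwise non-isomorphic over $\Qb$.
\end{enumerate}
\end{thm}

The main content is (2).
In (1), the cases $(8,7)$, $(8,8)$, $(9,6)$ and $(10,5)$ are homogeneous and are covered by \cite{JL15}.
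The other two follow by the method of \cite[Proposition 4.10]{JL18}.

As with the counter-examples of \cite{JL18} and \cite{IKTT24}, we prove (2) by finding a non-isotrivial smooth family whose base has infinitely many integral points.
In \cite{IKTT24} the singular members have codimension $2$ in the parameter space.
In our cases they form a divisor, and we construct copies of $\A^1$ or $\G_m$ that avoid it.

\subsection{Period partners of Gushel--Mukai varieties}

Debarre and Kuznetsov (\cite{DK18}) attach to a Gushel--Mukai variety a Lagrangian subspace $A\subset\bigwedge^3V_6$, where $V_6$ has dimension $6$.
Two Gushel--Mukai varieties of the same dimension are \emph{period partners} if their Lagrangians are isomorphic.
The Lagrangian defines strata $Y^r\subset\P(V_6^\vee)$, and $Y^3$ is empty when $A$ is general; see Subsection \ref{subsec:lagrangian}.

\begin{thm}[Period partners; see Subsection \ref{subsec:partners}]
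\label{thm:partners}
Let $X$ be a Gushel--Mukai $n$-fold over $\Qb$ with $n\in\{4,5,6\}$.
If $n=4$, assume that $Y^3=\emptyset$.
Then there exist $K$ and $S$ such that $\Shaf_{6,n}(K,S)$ contains infinitely many period partners of $X$ that are pairwise non-isomorphic over $\Qb$.
\end{thm}

\begin{rem}
Gushel--Mukai varieties have finite automorphism groups (\cite{DK18}) and a quasi-projective coarse moduli space (\cite{DK20}).
Thus these two properties do not imply arithmetic finiteness for Fano varieties of Picard rank $1$.
The closest geometric precedent for Theorem \ref{thm:partners} is the construction of complete non-isotrivial families of period partners in \cite{DK20}.
\end{rem}

\subsection{Finiteness of periods and of birational classes}

The next result shows that, for Gushel--Mukai varieties, finiteness fails only along the fibers of the period map.
Let $H^n_{\mathrm{van}}$ denote the orthogonal complement in $H^n$ of the classes coming from $\Gr(2,5)$.

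\begin{thm}[Finiteness of periods; see Subsection \ref{subsec:periods}]
\label{thm:periods}
Fix $K\subset\C$, $S$, and $n\in\{4,5,6\}$, and let $X$ run over $\Shaf_{6,n}(K,S)$.
\begin{enumerate}
\item The polarized Hodge structures $H^n_{\mathrm{van}}(X_\C,\Z)$ form finitely many isomorphism classes.
\item If $n$ is even, the varieties $X_\C$ form finitely many classes of period partners.
\item The varieties $X_\C$ form finitely many birational classes.
\end{enumerate}
\end{thm}

The proof follows the strategy of \cite{And96} and \cite{JL17}.
Mukai varieties with $n\geq4$ and $g\geq 7$ are geometrically rational (\cite{KP21}), so the analogue of (3) holds for every family in Theorem \ref{thm:main}.

\subsection*{Organization of this paper}

Section \ref{sec:prelim} fixes the definitions and explains how a family over $\A^1$ or $\G_m$ produces a counter-example.
Section \ref{sec:GM} proves the results on Gushel--Mukai varieties.
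Section \ref{sec:higher} deals with genus $8$, $9$ and $10$.
Section \ref{sec:remarks} describes what our results leave open.

\subsection*{Notations and terminology}

We write $\P(V)$ for the space of lines in $V$.
The set $S$ always contains the places above $2$ and $3$, and $\cO_{K,S}$ is the ring of $S$-integers.
The transpose and the adjugate of a square matrix $M$ are $M^{\mathsf T}$ and $M^\#$.
The \emph{cokernel} of an $m\times m$ matrix of linear forms is the cokernel of the corresponding map $\cO(-1)^m\to\cO^m$ on projective space.

\section{Mukai varieties and good reduction}
\label{sec:prelim}

\subsection{Definitions}

We use the following split homogeneous schemes $\Sigma_g\subset\P(V_{(g)})$ over $\Z[1/6]$.
\[
\begin{array}{c|c|c|c}
g & \Sigma_g & \text{group }G_g & \dim\Sigma_g\\ \hline
8 & \Gr(2,6)\subset\P^{14} & \mathrm{SL}_6 & 8\\
9 & \LG(3,6)\subset\P^{13} & \mathrm{Sp}_6 & 6\\
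10 & \text{the adjoint variety in }\P(\mathfrak g_2)=\P^{13} & \text{type }\mathrm G_2 & 5
\end{array}
\]
Let $\Sigma_6\subset\P^{10}$ be the cone over $\Gr(2,5)\subset\P^9$.

\begin{defn}
\label{defn:good}
Let $g\in\{6,8,9,10\}$ and $n\geq3$.
\begin{enumerate}
\item Let $k$ be an algebraically closed field in which $6$ is invertible.
A \emph{Mukai $n$-fold of genus $g$} over $k$ is a smooth $n$-dimensional variety isomorphic to a dimensionally transverse intersection of $\Sigma_g$ with a linear subspace if $g\geq8$, and with a linear subspace and a quadric if $g=6$.
\item A \emph{Mukai $n$-fold of genus $g$} over a $\Z[1/6]$-scheme $B$ is a smooth projective $B$-scheme whose geometric fibers are as in (1).
It is \emph{given by equations} if it is cut out in $\Sigma_g\times B$ by a linear subbundle, together with a relative quadric if $g=6$.
\item A Mukai $n$-fold of genus $g$ over $K$ has \emph{good reduction} at $v\nmid 6$ if it extends to one over the local ring of $\cO_K$ at $v$.
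\end{enumerate}
\end{defn}

In characteristic $0$, (1) agrees with the numerical definition in the introduction (\cite{Muk89}, \cite{Mel99}).
Part (3) is the analogue of the notion used for genus $7$ in \cite{IKTT24}.
By spreading out and gluing the local models, every member of $\Shaf_{g,n}(K,S)$ extends to a Mukai $n$-fold over $\cO_{K,S}$.
The glued scheme is projective because its anti-canonical bundle is relatively ample.
When proving finiteness, we are free to enlarge $S$.

\subsection{Families and integral points}

\begin{lem}
\label{lem:spread}
Let $T$ be $\A^1_K$ or $\G_{m,K}$, and let $\mathcal X\to T$ be a Mukai $n$-fold of genus $g$ given by equations.
Suppose that each $\Qb$-isomorphism class occurs as $\mathcal X_t$ for only finitely many $t\in T(\Qb)$.
Then, for some $S$, the fibers $\mathcal X_t$ with $t\in T(\cO_{K,S})$ belong to $\Shaf_{g,n}(K,S)$, and they represent infinitely many $\Qb$-isomorphism classes.
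\end{lem}

\begin{proof}
For $S$ large, the equations extend over $T_{\cO_{K,S}}$.
The points of $T_{\cO_{K,S}}$ over which they fail to define a smooth dimensionally transverse intersection form a constructible set that misses the generic fiber.
This set lies over finitely many places, which we add to $S$.
Every $t\in T(\cO_{K,S})$ now gives a Mukai $n$-fold over $\cO_{K,S}$.
The set $T(\cO_{K,S})$ is infinite, since it contains the powers of $2$.
\end{proof}

\subsection{Linear sections}

In this subsection, $g\in\{8,9,10\}$ and the base field is algebraically closed of characteristic $0$.
For a subspace $L\subset V_{(g)}^\vee$, put $X_L=\Sigma_g\cap\P(L^\perp)$.
The projective dual of $\Sigma_g$ is a hypersurface, defined by an absolutely irreducible $G_g$-invariant form $\Delta_g$ with rational coefficients.
The form $\Delta_8$ is the Pfaffian, $\Delta_9$ is a quartic (\cite{IR05}), and $\Delta_{10}$ is a sextic (\cite{KR13}).

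\begin{lem}
\label{lem:dual}
Suppose that $\Delta_g|_L$ and its differential have no common zero on $L\setminus\{0\}$.
Then $X_L$ is smooth and dimensionally transverse.
\end{lem}

\begin{proof}
Otherwise some nonzero $u\in L$ is tangent to $\Sigma_g$ at a point $[p]\in X_L$.
Then $\Delta_g(u)=0$, so $d_u\Delta_g$ is nonzero on $L$.
In particular, $[u]$ is a smooth point of the dual hypersurface, and biduality shows that $d_u\Delta_g\in V_{(g)}$ is a multiple of $p$.
But $p$ annihilates $L$, a contradiction.
\end{proof}

To distinguish linear sections, we use the following theorem of Mukai.

\begin{thm}[{\cite[Theorem 0.2]{Muk88}; see \cite{DM22} for this form}]
\label{thm:mukai}
Let $X_L$ and $X_{L'}$ be smooth dimensionally transverse linear sections of $\Sigma_g$ of dimension at least $3$.
If $X_L\simeq X_{L'}$, then $L$ and $L'$ lie in the same $G_g$-orbit.
\end{thm}

\section{Gushel--Mukai varieties}
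\label{sec:GM}

\subsection{Lagrangian data}
\label{subsec:lagrangian}

We recall the description of Gushel--Mukai varieties in \cite{DK18}, over a field $k$ of characteristic $0$.
Let $V_6$ be a $6$-dimensional vector space, and $A\subset\bigwedge^3V_6$ a Lagrangian subspace for the wedge product.
Take a nonzero $\lambda\in V_6^\vee$ and $v\in V_6$ with $\lambda(v)=1$, and put
\[
V_5=\ker\lambda,\qquad r=\dim\bigl(A\cap\textstyle\bigwedge^3V_5\bigr).
\]
Let $Y^r\subset\P(V_6^\vee)$ be the reduced locally closed set of those $[\lambda]$ with a given value of $r$.

Each $\xi\in A$ is uniquely of the form $v\wedge w+\eta$ with $w\in\bigwedge^2V_5$ and $\eta\in\bigwedge^3V_5$.
The vectors $w$ that occur form a subspace $W\subset\bigwedge^2V_5$ of codimension $r$.
After we fix an isomorphism $\bigwedge^5V_5\simeq k$, the formula $q(w)=\eta\wedge w$ defines a quadratic form on $W$.
Set
\begin{align*}
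X_{A,\lambda}&=\{[w]\in\P(W)\mid w\wedge w=0,\ q(w)=0\},\\
X'_{A,\lambda}&=\{[u:w]\in\P(k\oplus W)\mid w\wedge w=0,\ q(w)=u^2\}.
\end{align*}
Conversely, let $W\subset\bigwedge^2V_5$ be any subspace, and $b$ a symmetric bilinear form on $W$.
Then $W$ and $q(w)=b(w,w)$ come from the Lagrangian
\begin{equation}
\label{eq:A}
A=\{v\wedge w+\eta\mid w\in W,\ \eta\wedge w'=b(w,w')\text{ for all }w'\in W\}.
\end{equation}
We call $A$ \emph{admissible} if $A_{\overline k}$ contains no nonzero decomposable vector.

\begin{thm}[{\cite[Section 3 and Appendix B]{DK18}}]
\label{thm:DK}
Assume that $k$ is algebraically closed.
\begin{enumerate}
\item If $A$ is admissible and $r\leq2$, then $X_{A,\lambda}$ and $X'_{A,\lambda}$ are Gushel--Mukai varieties of dimensions $5-r$ and $6-r$.
Conversely, if $r\leq 2$ and $X_{A,\lambda}$ is smooth of dimension $5-r$, then $A$ is admissible.
\item Every Gushel--Mukai variety of dimension at least $4$ arises as in (1), and it determines the triple $(V_6,V_5,A)$ up to isomorphism.
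\item If $A$ is admissible, then its stabilizer in $\PGL(V_6)$ is finite, and $Y:=\P(V_6^\vee)\setminus Y^0$ is a sextic hypersurface.
\end{enumerate}
\end{thm}

\begin{prop}
\label{prop:curve}
Let $A$ be an admissible Lagrangian over a number field $K$, and let $T$ be $\A^1_K$ or $\G_{m,K}$.
Put $r=1$ if $n=4$, and $r=0$ if $n\in\{5,6\}$.
If there is a non-constant morphism $T\to Y^r$, then, for some $S$, the set $\Shaf_{6,n}(K,S)$ contains infinitely many varieties with Lagrangian $A$ that are pairwise non-isomorphic over $\Qb$.
\end{prop}

\begin{proof}
Vector bundles on $T$ are free.
Hence the morphism lifts to a nowhere vanishing covector $\lambda(t)$, and we can choose $v(t)$ and a basis of $V_5(t)$ depending regularly on $t$.
The map $\xi\mapsto w$ has constant rank on the reduced scheme $T$.
Its images $W(t)$ therefore form a subbundle, on which $q$ is a regular quadratic form.
By Theorem \ref{thm:DK} (1), the varieties $X_{A,\lambda(t)}$ for $n=4,5$, and $X'_{A,\lambda(t)}$ for $n=6$, form a Gushel--Mukai $n$-fold over $T$ given by equations.

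If the fibers at $t$ and $t'$ are isomorphic over $\Qb$, then $[\lambda(t)]$ and $[\lambda(t')]$ lie in one orbit of the finite stabilizer of $A$, by Theorem \ref{thm:DK} (2) and (3).
Since $T\to Y^r$ has finite fibers, Lemma \ref{lem:spread} applies.
\end{proof}

\subsection{Counter-examples over $\Q$}

We first compute how the strata meet a line.
Let $e_1,\dots,e_6$ be a basis of $V_6$, and take $\lambda=e_6^\vee$ and $v=e_6$.
Put $V_4=\langle e_1,\dots,e_4\rangle$.
Let $p_{ij}$ be the Pl\"ucker coordinates on $\bigwedge^2V_5$.
We normalize $\bigwedge^5V_5\simeq k$ so that, for $w\in\bigwedge^2V_4$,
\[
e_5\wedge w\wedge w=P(w),\qquad P:=p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}.
\]

\begin{lem}
\label{lem:pencil}
Suppose that the Lagrangian \eqref{eq:A} is admissible, and put $W_4=W\cap\bigwedge^2V_4$.
For $s\in\overline k$, the point $[e_5^\vee-se_6^\vee]$ lies in $Y^c$, where $c$ is the corank of $(q-sP)|_{W_4}$.
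\end{lem}

\begin{proof}
The kernel of $e_5^\vee-se_6^\vee$ is $V_5(s)=V_4\oplus\langle e_6+se_5\rangle$.
The elements of $\bigwedge^3V_5(s)$ are
\[
e_6\wedge w+(se_5\wedge w+\eta'),\qquad w\in\textstyle\bigwedge^2V_4,\quad \eta'\in\bigwedge^3V_4.
\]
Such an element lies in $A$ if and only if $w\in W_4$ and
\[
b(w,w')-s\,e_5\wedge w\wedge w'=\eta'\wedge w'\quad\text{for all }w'\in W.
\]
The annihilator of $\bigwedge^2V_4$ in $\bigwedge^3V_5$ is $\bigwedge^3V_4$.
Thus, for a given $w\in W_4$, a solution $\eta'$ exists exactly when the left side vanishes for all $w'\in W_4$.
This says that $w$ is in the kernel of $(q-sP)|_{W_4}$.
The solution is unique, because all vectors of $\bigwedge^3V_4$ are decomposable and so $A\cap\bigwedge^3V_4=0$.
\end{proof}

Now let $k=\Q$.
Put $W=\bigwedge^2V_5$ if $r=0$, and $W=\{p_{12}+p_{35}=0\}$ if $r=1$.
The alternating form $p_{12}+p_{35}$ has rank $4$, so in both cases $M=\Gr(2,V_5)\cap\P(W)$ is smooth of dimension $6-r$.
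Let
\[
q_0=p_{14}p_{23}+p_{12}^2.
\]

\begin{lem}
\label{lem:bertini}
There is a quadratic form $q$ on $W$, defined over $\Q$, such that $q|_{W_4}=q_0|_{W_4}$ and $M\cap\{q=0\}$ is smooth of dimension $5-r$.
\end{lem}

\begin{proof}
Let $\mathcal Q$ be the affine space of forms $q_0+\sum_{i=1}^4p_{i5}\ell_i$, where the $\ell_i$ are linear.
The forms $p_{i5}$ cut out in $M$ the quadric $M_4=\{P=0\}\subset\P(W_4)$, of codimension $2$.
It is smooth if $r=0$, and has a single singular point if $r=1$.
Put $Z=M_4\cap\{q_0=0\}$.

We claim that the singular locus of $Z$ has dimension at most $1$.
If $r=1$, then $W_4$ is defined in $\bigwedge^2V_4$ by $p_{12}=0$, and $Z=\{p_{14}p_{23}=p_{13}p_{24}=0\}$ is a reduced union of four planes.
If $r=0$, a singular point of $Z$ lies in the kernel of
\begin{equation}
\label{eq:pencil}
q_0-sP=p_{12}^2-sp_{12}p_{34}+sp_{13}p_{24}+(1-s)p_{14}p_{23}
\end{equation}
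for some $s$.
This form is degenerate only for $s=0,1$.
For $s=1$ the kernel is a projective line.
For $s=0$ it is a projective plane on which $P$ is not identically zero.
The claim follows.

For a geometric point $z\in M$, let $\mathcal Q_z\subset\mathcal Q$ be the set of $q$ that vanish at $z$ together with their differential along $M$.
It is an affine subspace or is empty.
There are three cases.
\begin{itemize}
\item If $z\notin M_4$, the forms $p_{i5}\ell$ generate the $1$-jets of $\cO_M(2)$ at $z$.
Hence $\mathcal Q_z$ has codimension $\dim M+1$.
\item If $z$ is a smooth point of $M_4$, then $\mathcal Q_z$ is empty unless $z$ is a singular point of $Z$.
In that case it has codimension at least $2$, since the differentials of the $p_{i5}$ span the conormal space of $M_4$ in $M$.
\item If $z$ is the singular point of $M_4$, then $\dim T_zM=5>4=\dim T_zM_4$.
Some $p_{i5}$ has nonzero differential along $M$ at $z$, so $\mathcal Q_z\neq\mathcal Q$.
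\end{itemize}
In each case the codimension exceeds the dimension of the relevant set of points $z$.
Therefore the union of the $\mathcal Q_z$ is not dense, and we choose a rational point $q$ outside it.
\end{proof}

\begin{thm}
\label{thm:GMQ}
Theorem \ref{thm:main} (2) holds for $g=6$ and $n=4,5,6$.
\end{thm}

\begin{proof}
Let $r=1$ if $n=4$, and $r=0$ otherwise.
Take $q$ as in Lemma \ref{lem:bertini}, and define $A$ over $\Q$ by \eqref{eq:A}.
It is admissible by Theorem \ref{thm:DK} (1).
For $s\neq0,1$, the restriction of \eqref{eq:pencil} to $W_4$ has corank $r$.
By Lemma \ref{lem:pencil}, $[e_5^\vee-se_6^\vee]\in Y^r$ for these $s$.
The point $[e_6^\vee]$, which corresponds to $s=\infty$, lies in $Y^r$ by construction.
Hence $Y^r$ contains $\P^1_\Q\setminus\{0,1\}\simeq\G_{m,\Q}$, and Proposition \ref{prop:curve} applies.
\end{proof}

\subsection{Period partners of a given variety}
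\label{subsec:partners}

Let $A$ be an admissible Lagrangian over $\Qb$.

\begin{lem}
\label{lem:line}
Through every point of $Y^0(\Qb)$ there is a line meeting $Y$ in at most two points.
\end{lem}

\begin{proof}
Let $[\lambda]$ be the point, and let $F$ be an equation of the sextic $Y$ with $F(\lambda)=1$.
Choose a complement $U$ of $\Qb\lambda$ in $V_6^\vee$.
The expansion
\[
F(s\lambda+t\mu)=s^6+\sum_{i=1}^6a_i(\mu)s^{6-i}t^i\qquad(\mu\in U)
\]
defines a morphism $a\colon U\to\A^6$ with $a(0)=0$.
The coefficient vectors of the forms $(s-\alpha t)^3(s-\beta t)^3$ make up a closed irreducible surface $R\subset\A^6$ through the origin, as $R$ is the image of a finite morphism from $\A^2$.
Since $\A^6$ is smooth, every component of the non-empty set $a^{-1}(R)$ has dimension at least $5+2-6=1$.
It therefore contains some $\mu\neq0$, and we take the line spanned by $\lambda$ and $\mu$.
\end{proof}

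For fourfolds we need two known results.
\begin{itemize}
\item If $Y^3=\emptyset$, there is a double cover $\widetilde Y\to Y_\C$ such that $\widetilde Y$ is a smooth projective hyperk\"ahler fourfold of $\mathrm{K3}^{[2]}$-type.
The covering involution is anti-symplectic, and its fixed locus is the inverse image of $Y^2$ (\cite{OG06}, \cite{OG13}).
\item Every projective hyperk\"ahler fourfold of $\mathrm{K3}^{[2]}$-type contains a uniruled divisor (\cite{CMP24}; the exceptional components allowed in the main theorem there do not occur in dimension $4$).
\end{itemize}

\begin{lem}
\label{lem:P1}
If $Y^3=\emptyset$, there is a non-constant morphism $\P^1_{\Qb}\to Y^1$.
\end{lem}

\begin{proof}
Such morphisms are parametrized by a scheme locally of finite type over $\Qb$, so it is enough to find one over $\C$.
Let $\sigma$ be the symplectic form of $\widetilde Y$, and $\Phi$ the fixed locus of the involution.
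Then $\Phi$ is smooth and $\sigma|_\Phi=0$.

A uniruled divisor gives a smooth connected surface $B$ and a morphism $\varphi\colon B\times\P^1\to\widetilde Y$ with $3$-dimensional image.
As $\P^1$ has no nonzero regular $1$-form, $\varphi^*\sigma$ is the pull-back of a $2$-form $\sigma_B$ on $B$.
We have $\sigma_B\neq0$, because a $4$-dimensional symplectic space has no isotropic subspace of dimension $3$.

Suppose that an irreducible component $B'$ of $\varphi^{-1}(\Phi)$ dominates $B$.
Then the pull-back of $\sigma_B$ to the smooth locus of $B'$ is nonzero.
It is also the pull-back of $\sigma|_\Phi=0$, which is absurd.
So $\varphi(\{x\}\times\P^1)$ is a curve disjoint from $\Phi$ for general $x\in B$, and its image in $Y_\C$ lies in $Y^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partners}]
Let $A$ be the Lagrangian of $X$.
If $n=5,6$, Lemma \ref{lem:line} gives a non-constant morphism $\G_m\to Y^0$.
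If $n=4$, Lemma \ref{lem:P1} gives a non-constant morphism $\A^1\to Y^1$.
We choose a number field over which $A$ and the morphism are defined, and apply Proposition \ref{prop:curve}.
\end{proof}

\subsection{Finiteness of periods}
\label{subsec:periods}

\begin{proof}[Proof of Theorem \ref{thm:periods}]
(1) We first place the varieties in a Hilbert scheme.
The Gushel--Mukai $n$-folds over algebraically closed fields are the geometric fibers of a single smooth family over a $\Z[1/6]$-scheme of finite type.
Hence there is an $m>0$ such that $\omega^{-m}$ is very ample and has no higher cohomology on each of them.
The Hilbert polynomial of $\omega^{-m}$ is fixed.
Put $N=h^0(\omega^{-m})-1$.

In the corresponding Hilbert scheme of $\P^N_\Z$, let $\mathcal H$ be the open subscheme of smooth, geometrically connected Fano subschemes $Z$ such that $\cO_Z(1)$ has no higher cohomology and $H^0(\P^N,\cO(1))\to H^0(Z,\cO(1))$ is bijective.
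Its generic fiber is smooth.
Indeed, $H^2(\cO_Z)$ and $H^2(T_Z)$ vanish in characteristic $0$, so $H^1(N_{Z/\P^N})=0$ by the Euler and normal bundle sequences.
Picard groups are locally constant in complex families of Fano varieties.
By the numerical characterization, the Gushel--Mukai $n$-folds embedded by $\omega^{-m}$ therefore form an open and closed subscheme of $\mathcal H_\Q$.
After inverting finitely many primes, it is the generic fiber of an open and closed subscheme $\mathcal H^0$.
We enlarge $S$ so that it contains the places above these primes and $\cO_{K,S}$ is a principal ideal domain.
Every member of $\Shaf_{6,n}(K,S)$ is then represented by a point of $\mathcal H^0(\cO_{K,S})$.

Next, there exist a finite \'etale cover $\mathcal H'\to\mathcal H^0_\C$, a fine moduli scheme $\mathcal A$ of polarized abelian varieties with level structure, and a morphism
\[
\psi\colon\mathcal H'\to\mathcal A_\C
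\]
such that only finitely many polarized Hodge structures $H^n_{\mathrm{van}}$ occur on each fiber of $\psi$.
To see this, we use the Hodge numbers computed in \cite[Section 3]{DK19}.
For $n=5$, the cohomology $H^5$ has level $1$, and $\psi$ is given by the intermediate Jacobian.
For $n=4,6$, the nonzero Hodge numbers of $H^n_{\mathrm{van}}$ are $1,20,1$, and the period domain $D$ is of type IV.
For a sufficiently small congruence subgroup $\Gamma$, the Kuga--Satake construction gives a morphism $\Gamma\backslash D\to\mathcal A_\C$ with finite fibers (\cite{Del72}, \cite{And96}).
We choose $\mathcal H'$ so that the period map lifts to $\Gamma\backslash D$.
In both cases $\psi$ is algebraic by Borel's theorem (\cite{Bor72}).

The cover $\mathcal H'$ descends to a number field, and it spreads out to a finite \'etale cover of $\mathcal H^0$ after finitely many places are removed.
The fibers over points of $\mathcal H^0(\cO_{K,S})$ have bounded degree and are unramified outside a fixed finite set.
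By the Hermite--Minkowski theorem, all these points lift to $\mathcal H'(\cO_{K',S'})$ for a single number field $K'$ and a single finite set $S'$.
The morphism $\psi$ is defined over a normal finitely generated subring $R\subset\C$ containing $\cO_{K',S'}$.
By Faltings's theorem over such rings (\cite[Chapter VI]{FW84}), $\mathcal A(R)$ is finite.
This proves (1).

(2) For even $n$, the polarized Hodge structure determines the period point of $X_\C$ up to finitely many choices.
This point equals the period point of the Lagrangian of $X_\C$, and the period map is injective on isomorphism classes of admissible Lagrangians (\cite[Section 5]{DK19}, \cite{OG15}).
Thus (2) follows from (1).

(3) Period partners of dimension $4$ are birational, and Gushel--Mukai varieties of dimensions $5$ and $6$ are rational (\cite[Section 4]{DK18}).
\end{proof}

\section{Mukai varieties of genus $8$, $9$ and $10$}
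\label{sec:higher}

\subsection{The families without moduli}

\begin{lem}
\label{lem:orbit}
Let $(g,n)$ be as in Theorem \ref{thm:main} (1).
Over an algebraically closed field of characteristic $0$, the subspaces $L$ for which $X_L$ is a smooth dimensionally transverse $n$-fold form a single $G_g$-orbit.
Moreover, $H^1(T_{X_L})=0$.
\end{lem}

\begin{proof}
Transitivity is trivial if $L=0$.
If $\dim L=1$, it says that $G_g$ is transitive on the complement of the dual hypersurface.
This is clear for $g=8$; for $g=9$ see \cite[Section 2]{IR05}.

Let $(g,n)=(8,6)$, so that $L$ is a pencil of alternating forms.
The intersection $X_L$ fails to be transverse at a plane $U\in X_L$ exactly when $U\subset\ker\omega$ for some nonzero $\omega\in L$.
No member has rank $2$, since its $4$-dimensional kernel would contain a plane isotropic for the whole pencil.
If $\omega\in L$ has rank $4$, the derivative of $\Pf$ at $\omega$ in the direction $\omega'$ is a nonzero multiple of $\omega'|_{\ker\omega}$.
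By transversality, this is nonzero for some $\omega'\in L$.
Thus $\Pf|_L$ has three simple roots.
The three kernels are mutually orthogonal for the pencil, and the $6$-dimensional space is their direct sum.
If $\eta_i$ is an area form on the $i$-th summand, then $L=\{\sum a_i\eta_i\mid\sum c_ia_i=0\}$ for some constants $c_i$.
These are nonzero because $\eta_i\notin L$.
Rescaling the summands makes all $c_i$ equal, which proves transitivity.

For the last assertion we may work over $\C$.
The Kuranishi space of $X_L$ is smooth, as $H^2(T_{X_L})=0$.
Small deformations are Mukai $n$-folds of genus $g$, so they are isomorphic to $X_L$.
By the Fischer--Grauert theorem the Kuranishi family is locally trivial.
Its Kodaira--Spencer map is then both zero and surjective.
\end{proof}

\begin{thm}
\label{thm:rigid}
Theorem \ref{thm:main} (1) holds.
\end{thm}

\begin{proof}
Fix a smooth linear section $X_0$ over $\Q$, and spread it out over $\Z[1/N]$ with $6\mid N$.
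By Lemma \ref{lem:orbit} and constructibility, we may enlarge $N$ so that the orbit map is surjective onto the scheme of smooth transverse linear sections over $\Z[1/N]$.
We may also assume that $H^1(T)$ vanishes on all fibers of $X_0$, and that $\mathcal G=\Aut(X_0)$ is affine of finite type.
The vanishing makes $\mathcal G$ smooth.

Enlarge $S$ so that $N$ is invertible in $\cO_{K,S}$, and let $\mathcal X$ be a Mukai $n$-fold of genus $g$ over this ring.
The scheme $\Isom(X_0,\mathcal X)$ has non-empty geometric fibers.
It is smooth, since the obstructions to lifting isomorphisms lie in $H^1(T)$.
Hence it is a $\mathcal G$-torsor, and its class in $H^1(\cO_{K,S},\mathcal G)$ determines $\mathcal X$.
This set is finite for every flat affine group scheme of finite type over $\cO_{K,S}$ (\cite[Proposition 5.1]{GMB13}).
\end{proof}

\subsection{The families with moduli}

\begin{thm}
\label{thm:nonrigid}
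Theorem \ref{thm:main} (2) holds for $(g,n)=(10,4)$, $(9,4)$, $(8,5)$ and $(8,4)$.
\end{thm}

In each case, we construct linear maps $\iota_t\colon\Q^c\to V_{(g)}^\vee$, where $c=\dim\Sigma_g-n$, whose entries are polynomials in $t$ with rational coefficients.
Writing $L_t$ for the image over $\Qb$, we check the following two properties.
\begin{enumerate}
\item[(a)] The form $\Delta_g\circ\iota_t$ is independent of $t$, and it has no nonzero zero in common with its differential.
\item[(b)] Each $G_g(\Qb)$-orbit contains $L_t$ for only finitely many $t\in\Qb$.
\end{enumerate}
By (a), each $\iota_t$ is injective, and Lemma \ref{lem:dual} shows that the $X_{L_t}$ form a Mukai $n$-fold over $\A^1_\Q$.
By (b) and Theorem \ref{thm:mukai}, Lemma \ref{lem:spread} applies to this family.
So (a) and (b) prove Theorem \ref{thm:nonrigid}.

\subsection{Mukai fourfolds of genus $10$}

We identify $\mathfrak g_2$ with its dual by the Killing form, and write $\kappa$ for the associated quadratic form.
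The ring of invariant polynomials is freely generated in degrees $2$ and $6$.
The sextic $\Delta_{10}$ is irreducible, so it is not a multiple of $\kappa^3$, and we may take $\kappa$ and $\Delta_{10}$ as generators.
The Kostant slice (\cite{Kos63}) gives a section, defined over $\Q$, of
\[
(\kappa,\Delta_{10})\colon\mathfrak g_2\to\A^2.
\]
Restricting it to a line, we get $u_t\in\mathfrak g_2\otimes\Q[t]$ with $\kappa(u_t)=t$ and $\Delta_{10}(u_t)=1$.
Put $\iota_t(x)=xu_t$.
Property (a) is immediate.
Property (b) holds because the invariant function $\kappa^3/\Delta_{10}$ takes the value $t^3$ on $L_t\setminus\{0\}$.

\subsection{Mukai fourfolds of genus $9$}

We use the standard coordinates on $V_{(9)}$; see \cite[Section 2]{IR05}.
Its elements are quadruples $(a,M,N,b)$, where $a,b$ are scalars and $M,N$ are symmetric $3\times3$ matrices.
The variety $\Sigma_9$ is the closure of the set of points $(1,M,M^\#,\det M)$.
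We identify $V_{(9)}$ with its dual by the invariant alternating form
\[
\langle(a,M,N,b),(a',M',N',b')\rangle=ab'-ba'-\tr(MN')+\tr(NM').
\]
The dual hypersurface is then given by
\[
\Delta_9(a,M,N,b)=(ab-\tr MN)^2+4a\det N+4b\det M-4\tr(M^\#N^\#).
\]

Put $\beta=-t^2/2$ and
\[
M=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix},\qquad
N_t=\begin{pmatrix}1&\beta&0\\\beta&\beta^2-t&0\\0&0&0\end{pmatrix}.
\]
Let $u=(1,0,0,1)$, $w_t=(t,M,N_t,-t)$, and $\iota_t(x,y)=xu+yw_t$.
We have
\[
\det M=-1,\quad\det N_t=0,\quad\tr MN_t=-t^2,\quad\tr(M^\#N_t^\#)=t.
\]
Consequently
\[
\Delta_9(xu+w_t)=\bigl((x+t)(x-t)+t^2\bigr)^2-4(x-t)-4t=x^4-4x.
\]
So $\Delta_9\circ\iota_t=x^4-4xy^3$, which has distinct roots.
This is (a).

For a pencil with basis $u,w$, consider the quotient of $\langle u,w\rangle^{12}$ by the discriminant of the binary quartic $\Delta_9(xu+yw)$.
A change of basis multiplies both terms by the twelfth power of its determinant.
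The quotient therefore depends only on the $\mathrm{Sp}_6$-orbit of the pencil.
Since $\langle u,w_t\rangle=-2t$, its value on $L_t$ is a fixed nonzero multiple of $t^{12}$.
This is (b).

\subsection{Mukai fivefolds of genus $8$}

For $g=8$, the map $\iota_t$ is an alternating $6\times6$ matrix $\Omega_t$ of linear forms.
Let $\mathcal E_t$ be its cokernel.
We refer to \cite{Bea00} for the standard facts on cokernels of determinantal and Pfaffian representations.

\begin{lem}
\label{lem:coker}
Suppose that $\Pf\Omega_t$ is independent of $t$ and defines a smooth cubic curve or surface $Z$.
If each sheaf is isomorphic to $\mathcal E_t$ for only finitely many $t$, then (a) and (b) hold.
\end{lem}

\begin{proof}
Property (a) is part of the hypothesis.
If $L_t$ and $L_{t'}$ lie in one orbit, then $\Omega_{t'}=h^{\mathsf T}(\Omega_t\circ\phi)h$ for some $h\in\mathrm{GL}_6$ and $\phi\in\mathrm{GL}_c$.
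Taking Pfaffians, we see that $\phi$ preserves $Z$.
Taking cokernels, we get $\mathcal E_{t'}\simeq\phi^*\mathcal E_t$.
The group of projective automorphisms of $Z$ is finite, so only finitely many $t'$ occur for a given $t$.
\end{proof}

Let $Z\subset\P^2$ be the elliptic curve defined by $F=y^2z-x^3-z^3$, with origin $O=(0:1:0)$.
Put
\[
M_t=\begin{pmatrix}tx+t^2z&y&x\\y&x-tz&0\\x&0&-z\end{pmatrix},\quad
N=\begin{pmatrix}0&z&0\\-z&0&0\\0&0&0\end{pmatrix},\quad
\Omega_t=\begin{pmatrix}N&-M_t\\M_t&-(t^3+1)N\end{pmatrix}.
\]
Suppose that $s^2=t^3+1\neq0$.
Expansion along the last row gives
\[
\det(M_t+sN)=z(y^2-s^2z^2)-(x-tz)(x^2+txz+t^2z^2)=F.
\]
The matrix $h=\left(\begin{smallmatrix}sI&-sI\\I&I\end{smallmatrix}\right)$ has determinant $(2s)^3$, and
\begin{equation}
\label{eq:split}
h^{\mathsf T}\Omega_th=2s\begin{pmatrix}0&-(M_t+sN)\\M_t-sN&0\end{pmatrix}.
\end{equation}
Hence $\Pf\Omega_t=\pm F$, with a sign independent of $t$.
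This polynomial identity holds for all $t$.

The cokernel of $M_t+sN$ is a line bundle on $Z$.
The zero scheme of its first generator is defined by the $2\times2$ minors of the last two rows.
Up to sign, these are
\[
x(x-tz),\qquad z(y-sz),\qquad z(x-tz).
\]
On the affine part of $Z$ they define the reduced point $Q=(t:s:1)$.
At $O$, the functions $x/y$ and $z/y$ have orders $1$ and $3$, so the minors define $2O$.
The cokernel is thus $\cO_Z(Q+2O)$.
With $Q'=(t:-s:1)$, formula \eqref{eq:split} yields
\[
\mathcal E_t\simeq\cO_Z(Q+2O)\oplus\cO_Z(Q'+2O).
\]
By the Krull--Schmidt theorem, this bundle determines $\{Q,Q'\}$ and hence $t$.
Only three values of $t$ were excluded, so Lemma \ref{lem:coker} applies.

\subsection{Mukai fourfolds of genus $8$}

Choose a $3\times3$ matrix $M$ of linear forms in four variables over $\Q$ such that $Z=\{\det M=0\}\subset\P^3$ is smooth.
A general matrix has this property.
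The cokernels $\mathcal N$ of $M$ and $\mathcal N'$ of $M^{\mathsf T}$ are line bundles of degree $3$ on $Z$, with $h^0(\mathcal N)=3$ and $\mathcal N\otimes\mathcal N'\simeq\cO_Z(2)$.
They are not isomorphic.
Otherwise $\mathcal N\simeq\cO_Z(1)$, as the Picard group is torsion-free, whereas $h^0(\cO_Z(1))=4$.
Since their degrees agree, it follows that $\Hom(\mathcal N,\mathcal N')=0$.

Let $\mathcal B$ be the $12$-dimensional space of alternating $3\times3$ matrices of linear forms.
For $B\in\mathcal B$, the matrix
\[
\Omega(B)=\begin{pmatrix}B&M\\-M^{\mathsf T}&0\end{pmatrix}
\]
has Pfaffian $\pm\det M$, independently of $B$.
Its cokernel is an extension
\[
0\to\mathcal N\to\mathcal E(B)\to\mathcal N'\to0.
\]
The class $e(B)\in\Ext^1_{\P^3}(\mathcal N',\mathcal N)$ is obtained by pushing out the resolution of $\mathcal N'$ along the composite $\cO(-1)^3\xrightarrow{B}\cO^3\to\mathcal N$.
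In particular, $e$ is linear.

If $e(B)=0$, that composite factors through $M^{\mathsf T}$.
Since $H^0(\cO^3)\to H^0(\mathcal N)$ is bijective, this gives $B=MC_1+C_2M^{\mathsf T}$ with constant matrices $C_1,C_2$.
As $B$ is alternating, we then have $B=MC-C^{\mathsf T}M^{\mathsf T}$ with $C=(C_1-C_2^{\mathsf T})/2$.
So $\dim\ker e\leq9$, and there are $B_0,B_1\in\mathcal B$, defined over $\Q$, whose classes are linearly independent.

Put $\Omega_t=\Omega(B_0+tB_1)$.
An isomorphism $\mathcal E_t\simeq\mathcal E_{t'}$ preserves the subsheaf $\mathcal N$, because $\Hom(\mathcal N,\mathcal N')=0$.
It acts by nonzero scalars on $\mathcal N$ and $\mathcal N'$.
Thus $e(B_0+tB_1)$ and $e(B_0+t'B_1)$ are proportional, which forces $t=t'$.
Lemma \ref{lem:coker} applies.
This completes the proofs of Theorem \ref{thm:nonrigid} and Theorem \ref{thm:main}.

\section{Remarks}
\label{sec:remarks}

\noindent{\bf The notion of good reduction.}
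The counter-examples remain valid if one asks only for a smooth projective model, since that is a weaker condition.
Our proofs of Theorem \ref{thm:main} (1) and Theorem \ref{thm:periods} do use that the special fibers are Mukai varieties in the sense of Definition \ref{defn:good}.

\medskip
\noindent{\bf Other genera.}
We have not considered genus $7$, for which we refer to \cite{IKTT24}, or genus at most $5$.
The latter range includes quartic hypersurfaces of every dimension, and our methods say nothing about them.

\medskip
\noindent{\bf Density in the fibers of the period map.}
Theorem \ref{thm:partners} produces infinitely many integral points on a curve of period partners.
It would be interesting to know whether, for suitable $K$ and $S$, the period partners with good reduction outside $S$ are Zariski dense among all period partners.

\begin{thebibliography}{IKTT26}

\bibitem[And96]{And96} Y.~Andr\'e, \emph{On the Shafarevich and Tate conjectures for hyperk\"ahler varieties}, Math. Ann. \textbf{305} (1996).

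\bibitem[Bea00]{Bea00} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000).

\bibitem[Bor72]{Bor72} A.~Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. \textbf{6} (1972).

\bibitem[CMP24]{CMP24} F.~Charles, G.~Mongardi and G.~Pacienza, \emph{Families of rational curves on holomorphic symplectic varieties and applications to $0$-cycles}, Compos. Math. \textbf{160} (2024).

\bibitem[DK18]{DK18} O.~Debarre and A.~Kuznetsov, \emph{Gushel--Mukai varieties: classification and birationalities}, Algebr. Geom. \textbf{5} (2018).

\bibitem[DK19]{DK19} O.~Debarre and A.~Kuznetsov, \emph{Gushel--Mukai varieties: linear spaces and periods}, Kyoto J. Math. \textbf{59} (2019).

\bibitem[DK20]{DK20} O.~Debarre and A.~Kuznetsov, \emph{Gushel--Mukai varieties: moduli}, Internat. J. Math. \textbf{31} (2020).

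\bibitem[DM22]{DM22} T.~Dedieu and L.~Manivel, \emph{On the automorphisms of Mukai varieties}, Math. Z. \textbf{300} (2022).

\bibitem[Del72]{Del72} P.~Deligne, \emph{La conjecture de Weil pour les surfaces K3}, Invent. Math. \textbf{15} (1972).

\bibitem[Fal83]{Fal83} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983).

\bibitem[FW84]{FW84} G.~Faltings, G.~W\"ustholz et al., \emph{Rational points}, Aspects of Mathematics E6, Vieweg (1984).

\bibitem[GMB13]{GMB13} P.~Gille and L.~Moret-Bailly, \emph{Actions alg\'ebriques de groupes arithm\'etiques}, in Torsors, \'etale homotopy and applications to rational points, Cambridge Univ. Press (2013).

\bibitem[IR05]{IR05} A.~Iliev and K.~Ranestad, \emph{Geometry of the Lagrangian Grassmannian $\LG(3,6)$ with applications to Brill--Noether loci}, Michigan Math. J. \textbf{53} (2005).

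\bibitem[IKTT24]{IKTT24} T.~Ito, A.~Kanemitsu, T.~Takamatsu and Y.~Tanaka, \emph{Arithmetic finiteness of Mukai varieties of genus 7}, arXiv preprint (2024).

\bibitem[IKTT26]{IKTT26} T.~Ito, A.~Kanemitsu, T.~Takamatsu and Y.~Tanaka, \emph{Fano threefolds of genus 12 with large automorphism group in positive and mixed characteristic}, arXiv:2601.10106.

\bibitem[JL15]{JL15} A.~Javanpeykar and D.~Loughran, \emph{Good reduction of algebraic groups and flag varieties}, Arch. Math. \textbf{104} (2015).

\bibitem[JL17]{JL17} A.~Javanpeykar and D.~Loughran, \emph{Complete intersections: moduli, Torelli, and good reduction}, Math. Ann. \textbf{368} (2017).

\bibitem[JL18]{JL18} A.~Javanpeykar and D.~Loughran, \emph{Good reduction of Fano threefolds and sextic surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{18} (2018).

\bibitem[KR13]{KR13} M.~Kapustka and K.~Ranestad, \emph{Vector bundles on Fano varieties of genus ten}, Math. Ann. \textbf{356} (2013).

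\bibitem[Kos63]{Kos63} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963).

\bibitem[KP21]{KP21} A.~Kuznetsov and Yu.~Prokhorov, \emph{Rationality of Mukai varieties over non-closed fields}, in Rationality of varieties, Progr. Math. \textbf{342}, Birkh\"auser (2021).

\bibitem[Lic22]{Lic22} P.~Licht, \emph{Hyperbolicity of the moduli of certain Fano threefolds}, Acta Arith. \textbf{206} (2022).

\bibitem[Mel99]{Mel99} M.~Mella, \emph{Existence of good divisors on Mukai varieties}, J. Algebraic Geom. \textbf{8} (1999).

\bibitem[Muk88]{Muk88} S.~Mukai, \emph{Curves, K3 surfaces and Fano $3$-folds of genus $\leq10$}, in Algebraic geometry and commutative algebra, Vol.~I, Kinokuniya (1988).

\bibitem[Muk89]{Muk89} S.~Mukai, \emph{Biregular classification of Fano $3$-folds and Fano manifolds of coindex $3$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{86} (1989).

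\bibitem[OG06]{OG06} K.~O'Grady, \emph{Irreducible symplectic $4$-folds and Eisenbud--Popescu--Walter sextics}, Duke Math. J. \textbf{134} (2006).

\bibitem[OG13]{OG13} K.~O'Grady, \emph{Double covers of EPW-sextics}, Michigan Math. J. \textbf{62} (2013).

\bibitem[OG15]{OG15} K.~O'Grady, \emph{Periods of double EPW-sextics}, Math. Z. \textbf{280} (2015).

\bibitem[Sch85]{Sch85} A.~J.~Scholl, \emph{A finiteness theorem for del Pezzo surfaces over algebraic number fields}, J. London Math. Soc. \textbf{32} (1985).

\end{thebibliography}

\end{document}
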